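\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reduction numbers of graded domains]{Reduction Numbers of Graded Domains and\\ the Eisenbud--Goto Bound in Codimension Two}
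\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a standard graded domain of multiplicity $e$ over an algebraically closed field of arbitrary characteristic. It is proved that if $A$ has codimension at least two, then its reduction number with respect to every minimal reduction is at most $e-2$. This establishes the Eisenbud--Goto bound for reduction numbers in codimension two, in all dimensions and all characteristics. We also sharpen Vasconcelos' bound for the reduction number of a graded algebra in terms of its arithmetic degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $A=\oplus_{n\ge0}A_n$ be a $d$-dimensional standard graded $k$-algebra with maximal homogeneous ideal $\m$. We write $e=e(A)$ for the multiplicity of $A$ and $c=\dim_kA_1-d$ for its \emph{codimension}. By a \emph{minimal reduction} of $A$ we mean an ideal $J$ generated by $d$ linear forms which form a system of parameters. The integer
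\[ r_J(A)=\max\{n\mid (A/J)_n\neq0\} \]
is called the \emph{reduction number of $A$ with respect to $J$}. It is the largest degree of a minimal generator of $A$ over the Noether normalization determined by $J$.

Trung \cite{trung} showed that $r_J(A)\le\reg A$, where $\reg$ denotes the Castelnuovo--Mumford regularity. Eisenbud and Goto \cite{eg} conjectured that $\reg A\le e-c$ when $A$ is a domain. Their conjecture predicts that every graded domain satisfies
\begin{equation}\label{EG}
r_J(A)\le e-c.
\end{equation}
Gruson, Lazarsfeld and Peskine \cite{glp} proved the regularity bound for $d=2$, so \eqref{EG} holds in that case. Hoa and St\"uckrad \cite{hs} proved \eqref{EG} for simplicial toric rings with their monomial reductions. The regularity conjecture was disproved by McCullough and Peeva \cite{mp}, and Choe \cite{choe} found counterexamples already in codimension two. Hence \eqref{EG} cannot be obtained from regularity even when $c=2$. To our knowledge, it has remained open in this case.

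The closest general result is due to Vasconcelos \cite{vas}. Using the Cayley--Hamilton theorem, he proved that in characteristic zero the reduction number is smaller than the arithmetic degree. For a domain this reads $r_J(A)\le e-1$. His argument shows that the $e$-th power of each linear form lies in $J$, and then uses the fact that these powers span $A_e$. The last step fails in small characteristic. For instance, in $k[y,z]/(y^p,z^p)$ with $p=\operatorname{char}k$, every linear form has zero $p$-th power, but there is a nonzero form of degree $2p-2$.

The main objective of this paper is to prove \eqref{EG} in codimension two, with no restriction on the dimension, the singularities, the characteristic or the reduction. We shall prove:

\begin{Theorem}\label{main}
Let $A$ be a standard graded domain of multiplicity $e$ and codimension $c\ge2$ over an algebraically closed field. Then $r_J(A)\le e-2$ for every minimal reduction $J$ of $A$.
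\end{Theorem}

For $c=2$ this is \eqref{EG}, and it is sharp for all $e\ge3$ and $d\ge2$. For $c\ge3$ the theorem improves Vasconcelos' bound but falls short of \eqref{EG}, which we do not prove in that range.

The paper is arranged as follows. Section 2 collects the results that we use. In section 3, we work in prime characteristic and extend scalars from the Noether normalization to a graded big Cohen--Macaulay algebra of Hochster and Huneke \cite{hh}. After this extension $\operatorname{Spec}A$ splits into $e$ linear sheets, counted with multiplicity. A product of linear forms, one vanishing on each sheet, then replaces the characteristic polynomial. Such products are familiar from the work of Derksen and Sidman \cite{ds} and of Conca and Herzog \cite{ch} on subspace arrangements. To save one factor, we construct linear forms which vanish on two sheets at once and whose coefficients are not all zero modulo $J$.

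In section 4, we prove Theorem \ref{main} and deduce that $r_J(A)=e-1$ holds only when $c\le1$. In section 5, we turn to arbitrary graded algebras. For a prime $\p$ of $A$, let $\mu(\p)$ denote the length of $H^0_{\p A_\p}(A_\p)$. Let $\nu(A)$ be the sum of the numbers $\mu(\p)$ over those associated primes for which $A/\p$ has codimension at least two.

\begin{Theorem}\label{arith}
Let $A$ be a standard graded algebra over an algebraically closed field. Then for every minimal reduction $J$ of $A$,
\[ r_J(A)\le \adeg(A)-\nu(A)-1. \]
\end{Theorem}

\section{Preliminaries}

Throughout, $k$ is algebraically closed. Note that the codimension of a standard graded algebra is always measured in its own embedding. Thus a domain of codimension at most one is a polynomial ring or a hypersurface ring.

\begin{Definition}
The \emph{arithmetic degree} of a standard graded algebra $A$ is
\[ \adeg(A)=\sum_{\p\in\Ass A}\mu(\p)\,e(A/\p), \]
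with the convention that $e(k)=1$.
\end{Definition}

We need the graded form of the theorem of Hochster and Huneke on absolute integral closures.

\begin{Theorem}[{\cite[Theorem 5.15]{hh}}]\label{HH}
Let $k$ have characteristic $p>0$ and let $\Gamma$ be a standard graded domain over $k$. There is an $\mathbb N$-graded integral extension domain $\Gamma^{+\mathrm{gr}}$ of $\Gamma$ on which every homogeneous system of parameters of $\Gamma$ is a regular sequence.
\end{Theorem}

One exceptional case in section 3 requires the following facts about \'etale covers.

\begin{Theorem}[{\cite[IX.4.10, X.3.3, XI.1.1]{sga}}]\label{pi1}
{\rm(1)} A finite, surjective and radicial morphism of varieties induces an equivalence between their categories of finite \'etale covers.\\
{\rm(2)} The complement in $\PP^n_k$ of a closed subset of codimension at least two has no connected finite \'etale cover of degree greater than one.
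\end{Theorem}

The following notation is used in sections 3 and 4. Let $A$ be a standard graded domain and $J=(x_1,\dots,x_d)$ be a minimal reduction. Put $P=k[x_1,\dots,x_d]$. Then $A$ is a finite torsion-free $P$-module of rank $e$. Let $F\subseteq K$ be the fraction fields of $P$ and $A$, and let $n$ be the separable degree of $K$ over $F$. Fix a vector space $T$ with $A_1=P_1\oplus T$, so that $\dim_kT=c$.

For a $P$-module $M$ we put $\ov M=M/P_+M$. Thus $\ov A=A/J$, and we identify $\ov A_1$ with $T$. If $c>0$, then $e\ge2$, since $P$ is integrally closed and $A\neq P$.

\section{Linear forms vanishing on two sheets}

In this section, $k$ has characteristic $p>0$ and $c\ge2$.

\begin{Definition}
A \emph{splitting domain} for $A$ is a domain $\Lambda\supseteq P$, graded by nonnegative rational numbers compatibly with $P$, such that\\
{\rm(1)} $\Lambda_0=k$ and $\Lambda$ is a free $P$-module, and\\
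{\rm(2)} there are $n$ distinct degree preserving injective $P$-algebra maps $\sigma_1,\dots,\sigma_n:A\to\Lambda$.
\end{Definition}

As $\Lambda_0=k$, the ideal $P_+\Lambda$ is zero in degrees less than one and its component of degree one is $P_1$. Therefore
\begin{equation}\label{low}
\ov\Lambda_\delta=\Lambda_\delta\quad\text{for }\delta<1,\qquad\text{and}\qquad \ov\Lambda_1=\Lambda_1/P_1.
\end{equation}

\begin{Lemma}\label{exist}
A splitting domain for $A$ exists.
\end{Lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_n$ be the $F$-embeddings of $K$ in an algebraic closure of $F$. They define a homomorphism from the $n$-fold tensor product $A\otimes_P\dots\otimes_PA$ to this field. Its kernel is a prime ideal of a finite $P$-algebra lying over the zero ideal of $P$. Hence it is a minimal prime, and so it is homogeneous. The image $\Gamma$ is therefore a standard graded domain, finite over $P$, and each $\sigma_j:A\to\Gamma$ preserves degrees.

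Put $\Lambda=\Gamma^{+\mathrm{gr}}$. The domain $\Lambda_0$ is integral over $k$, so it equals $k$. By Theorem \ref{HH}, $x_1,\dots,x_d$ is a regular sequence on $\Lambda$, whence $\Tor_1^P(\Lambda,k)=0$. Since the grading is bounded below, the graded Nakayama lemma shows that $\Lambda$ is free over $P$.
\end{proof}

Let $\Lambda$ be a splitting domain with fraction field $L$, and put $B=A\otimes_PL=K\otimes_FL$. This is an $L$-algebra of dimension $e$. Since $L$ contains all the conjugates of $K$, the maximal ideals of $B$ are the kernels $M_1,\dots,M_n$ of the maps $\sigma_j\otimes1:B\to L$, and every residue field of $B$ is $L$. We regard the $M_j$ as the sheets of $A$. For $y\in T$, set
\[ \ell_j(y)=y\otimes1-1\otimes\sigma_j(y)\in A\otimes_P\Lambda. \]
Its image in $B$ lies in $M_j$.

\begin{Lemma}\label{product}
Let $h\in A\otimes_P\Lambda$ and let $s$ be an integer with $\dim_LhB\le s$. Then there are indices $j_1,\dots,j_s$ such that for all $y_1,\dots,y_s\in T$,
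\[ h\,\ell_{j_1}(y_1)\cdots\ell_{j_s}(y_s)=0\quad\text{in }A\otimes_P\Lambda. \]
\end{Lemma}

\begin{proof}
The $B$-module $hB$ has a composition series with at most $s$ factors, each of the form $B/M_j$. Thus $M_{j_1}\cdots M_{j_s}hB=0$ for suitable indices, and the product vanishes in $B$.

Now $A$ embeds in a free $P$-module and $\Lambda$ is flat over $P$. Hence $A\otimes_P\Lambda$ embeds in a free $\Lambda$-module. It is therefore torsion-free over $\Lambda$, and so it embeds in $B$.
\end{proof}

We shall read these identities in the ring $\ov{A\otimes_P\Lambda}=\ov A\otimes_k\ov\Lambda$, which we grade by the degree in $\ov A$.

\begin{Definition}
A $k$-linear map $D:T\to\Lambda$ is called a \emph{secant direction} if for all $y,z\in T$ the element
\[ h_{y,z}=D(y)\,\ell_1(z)-D(z)\,\ell_1(y) \]
satisfies $\dim_LB/h_{y,z}B\ge2$. We denote by $\ov D$ the composite $T\to\Lambda\to\ov\Lambda$.
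\end{Definition}

\begin{Lemma}\label{secant}
Let $j\ne1$ and let $D:T\to\Lambda$ be a $k$-linear map. Suppose that there is $u\in\Lambda$ such that $\sigma_j(y)-\sigma_1(y)=uD(y)$ for all $y\in T$. Then $D$ is a secant direction.
\end{Lemma}

\begin{proof}
The element $h_{y,z}$ lies in $M_1$. Its image under $\sigma_j\otimes1$ is $D(y)\,uD(z)-D(z)\,uD(y)=0$. Hence it lies in two distinct maximal ideals of $B$.
\end{proof}

The difference of two sheets is thus a secant direction. We need one with $\ov D\neq0$, and this may fail for every such difference. The next lemma deals with that situation.

\begin{Lemma}\label{translation}
Suppose that $n\ge2$ and that for every $j$, the linear map $g_j=(\sigma_j-\sigma_1)|_T$ takes values in $P_1$. Then $g_j$ has rank one for some $j$.
\end{Lemma}

\begin{proof}
Let $S=P\otimes_k\operatorname{Sym}(T)$ and let $\pi:S\to A$ be the natural surjection. Let $\tau_j$ be the graded $P$-algebra automorphism of $S$ given by $\tau_j(y)=y+g_j(y)$ for $y\in T$. Then $\sigma_1\pi\tau_j=\sigma_j\pi$. As $\sigma_1$ and $\sigma_j$ are injective, $\tau_j^{-1}(\ker\pi)=\ker\pi$. Thus $\tau_j$ induces an automorphism of $A$, again denoted by $\tau_j$, with $\sigma_1\tau_j=\sigma_j$.

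These $n$ automorphisms are distinct, and $K$ has at most $n$ automorphisms over $F$. Hence they form a group $G$, and $K^G$ is purely inseparable over $F$.

For $j\ne1$ we have $g_j\neq0$, because $A$ is generated by $P$ and $T$. Suppose that all these maps have rank at least two. Let $U\subseteq\PP^{d-1}=\Proj P$ be the complement of the linear subspaces defined by the spaces of forms $g_j(T)$, $j\neq1$. Each of these subspaces has codimension at least two. Let $V$ be the inverse image of $U$ in $\Proj A$.

At every point of $\Proj A$ some $x_i$ is nonzero, and $\tau_j$ fixes all the $x_i$. Therefore a closed point is fixed by $\tau_j$ only if all the forms in $g_j(T)$ vanish there. It follows that $G$ acts freely on $V$, so that $V\to V/G$ is a connected finite \'etale cover of degree $n$.

The morphism $V/G\to U$ is finite and surjective, and it induces a purely inseparable extension of function fields. Since $U$ is normal, it is radicial. Theorem \ref{pi1} now gives $n=1$, a contradiction.
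\end{proof}

\begin{Proposition}\label{direction}
For a suitable splitting domain $\Lambda$, there is a secant direction $D:T\to\Lambda$ with $\ov D\neq0$.
\end{Proposition}

\begin{proof}
First let $n\ge2$, and take $\Lambda$ as in Lemma \ref{exist}. If some $g_j=(\sigma_j-\sigma_1)|_T$ does not map $T$ into $P_1$, put $D=g_j$. This is a secant direction by Lemma \ref{secant} with $u=1$, and $\ov D\ne0$ by \eqref{low}.

Otherwise, Lemma \ref{translation} provides $j\neq1$, a form $u\in P_1$ and a nonzero linear map $D:T\to k$ such that $g_j(y)=uD(y)$. Again $D$ is a secant direction by Lemma \ref{secant}, and $\ov D\neq0$ since $\ov\Lambda_0=k$.

Now let $n=1$, so that $K$ is purely inseparable over $F$. As $P$ is integrally closed, there is a power $q$ of $p$ such that $y^q\in P$ for all $y\in T$. Choose $q$ to be minimal. Then $q>1$, since $T\not\subseteq P$. Put
\[ \Lambda=k[u_1,\dots,u_d],\qquad u_i=x_i^{1/q},\qquad \deg u_i=1/q. \]
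This is a splitting domain, with $\sigma_1$ the natural embedding of $A$.

By the minimality of $q$, the space $\sigma_1(T)$ is not contained in $k[u_1^p,\dots,u_d^p]$. Hence some derivation $\partial=\partial/\partial u_i$ is nonzero on $\sigma_1(T)$. Put $D=\partial\sigma_1|_T$. Its values have degree $1-1/q$, so $\ov D\ne0$ by \eqref{low}.

Since $p$ divides $q$, the derivation $\partial$ kills $P$. Therefore $f\mapsto\sigma_1(f)+\varepsilon\,\partial\sigma_1(f)$, for $f\in A$, extends to an $L$-algebra homomorphism $B\to L[\varepsilon]/(\varepsilon^2)$. It sends $\ell_1(y)$ to $\varepsilon D(y)$. Thus it is surjective and it kills every $h_{y,z}$. Hence $D$ is a secant direction.
\end{proof}

\begin{Proposition}\label{hyperplane}
There is a hyperplane $H\subset T$ such that $H\cdot\ov A_{e-2}=0$.
\end{Proposition}

\begin{proof}
Take $\Lambda$ and $D$ as in Proposition \ref{direction}. Choose a $k$-linear map $\theta:\ov\Lambda\to k$ such that $a=\theta\circ\ov D$ is nonzero. Put $H=\ker a$, and fix $y\in T$ with $a(y)=1$.

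Let $z\in H$. Since $\dim_Lh_{y,z}B\le e-2$, Lemma \ref{product} gives indices $j_1,\dots,j_{e-2}$ such that
\[ h_{y,z}\,\ell_{j_1}(y_1)\cdots\ell_{j_{e-2}}(y_{e-2})=0 \]
for all $y_1,\dots,y_{e-2}\in T$. Pass to $\ov A\otimes_k\ov\Lambda$ and take the component of degree $e-1$ in $\ov A$. This gives
\[ zy_1\cdots y_{e-2}\otimes\ov D(y)-yy_1\cdots y_{e-2}\otimes\ov D(z)=0. \]
Applying $1\otimes\theta$, we get $zy_1\cdots y_{e-2}=0$ in $\ov A$. The products $y_1\cdots y_{e-2}$ span $\ov A_{e-2}$, and the result follows.
\end{proof}

\section{The reduction number of a graded domain}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $\ov A_{e-1}=0$.

Suppose first that $k$ has characteristic $p>0$. Let $H$ be as in Proposition \ref{hyperplane} and choose $y\in T\setminus H$. Then $\ov A_{e-1}$ is spanned by $y^{e-1}$. Since $c\ge2$, we can also choose a nonzero element $z\in H$.

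Let $\Lambda$ be a splitting domain. Lemma \ref{product} with $h=1$ and $s=e$ gives indices $j_1,\dots,j_e$ such that
\[ \ell_{j_1}(z)\,\ell_{j_2}(y)\cdots\ell_{j_e}(y)=0. \]
In $\ov A\otimes_k\ov\Lambda$, the component of degree $e-1$ in $\ov A$ of this identity is, up to sign,
\[ y^{e-1}\otimes\ov{\sigma_{j_1}(z)}+zy^{e-2}\otimes\sum_{i=2}^e\ov{\sigma_{j_i}(y)}=0. \]
The second term vanishes because $z\in H$. The map $\sigma_{j_1}$ is injective and is the identity on $P$, while $z\notin P_1$. Hence $\sigma_{j_1}(z)\notin P_1$, and its class in $\ov\Lambda$ is nonzero by \eqref{low}. We conclude that $y^{e-1}=0$ in $\ov A$.

Now suppose that $k$ has characteristic zero. There exist a finitely generated subring $R\subset k$ and a standard graded $R$-algebra $A_R$, finite over $R[x_1,\dots,x_d]$, such that $A_R\otimes_Rk=A$. After inverting a nonzero element of $R$, we may assume that $A_R$ is flat over $R$ and has geometrically integral fibers \cite[6.9.2 and 9.7.7]{ega}.

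Let $k'$ be an algebraic closure of the residue field of a maximal ideal of $R$, and put $A'=A_R\otimes_Rk'$. Then $A'$ is a domain of prime characteristic with the same Hilbert function as $A$. In particular it has the same dimension, codimension and multiplicity, and $x_1,\dots,x_d$ generate a minimal reduction of it. By the first part of the proof, the finite $R$-module
\[ N=\big(A_R/(x_1,\dots,x_d)\big)_{e-1} \]
satisfies $N\otimes_Rk'=0$. By Nakayama's lemma $N$ is a torsion module. Therefore $\ov A_{e-1}=N\otimes_Rk=0$.
\end{proof}

\begin{Corollary}\label{extremal}
Let $A$ be a standard graded domain of multiplicity $e$ and let $J$ be a minimal reduction. Then $r_J(A)\le e-1$, and equality holds if and only if $c\le1$.
\end{Corollary}

\begin{proof}
If $c=0$, then $e=1$ and $A/J=k$. If $c=1$, then $A$ is defined by one form of degree $e$ and $A/J\simeq k[y]/(y^e)$. In both cases $r_J(A)=e-1$. If $c\ge2$, apply Theorem \ref{main}.
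\end{proof}

In geometric terms, the theorem is an extension property for the equations of a variety.

\begin{Corollary}
Let $X\subset\PP^N_k$ be a nondegenerate integral subvariety of degree $e$ and codimension $c\ge2$. Let $\Pi$ be a linear subspace of dimension $c-1$ disjoint from $X$. Then every form of degree $e-1$ on $\Pi$ is the restriction of a form vanishing on $X$.
\end{Corollary}

\begin{proof}
The equations of $\Pi$ generate a minimal reduction $J$ of the coordinate ring $A$ of $X$. The cokernel of the restriction map $H^0(\mathcal I_X(e-1))\to H^0(\mathcal O_\Pi(e-1))$ is $(A/J)_{e-1}$, which is zero.
\end{proof}

\begin{Example}
Let $e\ge3$ and $A=k[s^e,s^{e-1}t,st^{e-1},t^e]$. This is a domain of dimension two, codimension two and multiplicity $e$. Take $J=(s^e,t^e)$.

The monomial $w=(s^{e-1}t)^{e-2}$ has degree $e-2$ in $t$. So a factorization of $w$ into $e-2$ generators of $A$ can involve neither $st^{e-1}$ nor $t^e$, and then all its factors must equal $s^{e-1}t$. Thus $w\notin J$, and $r_J(A)=e-2$. Adjoining indeterminates to $A$ and to $J$ shows that Theorem \ref{main} is sharp in every dimension $d\ge2$.
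\end{Example}

\begin{Example}
The theorem fails for reduced equidimensional rings. The coordinate ring of two skew lines in $\PP^3$ has $e=2$ and $c=2$. Every minimal reduction $J$ satisfies $r_J(A)\ge1>e-2$, since $(A/J)_1\neq0$.
\end{Example}

\section{The reduction number and the arithmetic degree}

In this section, $A$ is an arbitrary standard graded $k$-algebra. For a finite $A$-module $M$, let $\mu_M(\p)$ be the length of $H^0_{\p A_\p}(M_\p)$. It is nonzero precisely when $\p\in\Ass M$. We include a proof of the following elementary fact.

\begin{Lemma}\label{kill}
The ideal $\prod_{\p\in\Ass M}\p^{\mu_M(\p)}$ annihilates $M$.
\end{Lemma}

\begin{proof}
We use induction on the number of associated primes, the case $M=0$ being trivial. Let $\p$ be minimal in $\Ass M$. Then $M_\p$ has length $\mu_M(\p)$, so $M'=\p^{\mu_M(\p)}M$ satisfies $M'_\p=0$. As $M'\subseteq M$, we have $\Ass M'\subseteq\Ass M\setminus\{\p\}$ and $\mu_{M'}(\q)\le\mu_M(\q)$ for all primes $\q$. Now apply the induction hypothesis to $M'$.
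\end{proof}

\begin{proof}[Proof of Theorem \ref{arith}]
For $\p\in\Ass A$, put $n(\p)=e(A/\p)$ if $A/\p$ has codimension at most one, and $n(\p)=e(A/\p)-1$ otherwise. Since $k$ is infinite, the image of $J$ in $A/\p$ contains a minimal reduction of $A/\p$. Corollary \ref{extremal} therefore gives $\m^{n(\p)}\subseteq\p+J$.

Set $N=\sum_{\p\in\Ass A}\mu(\p)\,n(\p)=\adeg(A)-\nu(A)$. Using Lemma \ref{kill}, we obtain
\[ \m^N\subseteq\prod_{\p\in\Ass A}(\p+J)^{\mu(\p)}\subseteq J+\prod_{\p\in\Ass A}\p^{\mu(\p)}=J. \]
Hence $r_J(A)\le N-1$.
\end{proof}

\begin{Corollary}
If $r_J(A)=\adeg(A)-1$ for some minimal reduction $J$, then $A/\p$ is a polynomial ring or a hypersurface ring for every associated prime $\p$ of $A$.
\end{Corollary}

\begin{proof}
By Theorem \ref{arith}, the equality forces $\nu(A)=0$.
\end{proof}

\begin{Remark}
To reach \eqref{EG} for $c\ge3$ in the same way, one would use linear forms vanishing on $c$ sheets. Their natural coefficients are determinants of degree $c-1$ in $\Lambda$. The observation \eqref{low} says nothing in these degrees, and so our argument does not extend.
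\end{Remark}

\end{document}
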